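\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\huge\bf Extinction with a log-log law\\[4pt] for slow diffusion with\\[6pt] critical gradient absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf Abstract}
\medskip

{\small\noindent We consider non-negative, compactly supported solutions of
$$
\partial_t u-\Delta_p u+|\nabla u|=0,\qquad x\in\RR^N,\quad p>2,
$$
the critical case $q=1$ of the $p$-Laplacian equation with absorption $|\nabla u|^q$. Every solution vanishes at a finite time $T$. Scaling suggests the extinction rate $(T-t)^{(p-1)/(p-2)}$. We prove that the decay is faster, at least by a factor $(\log|\log(T-t)|)^{-1/(p-2)}$, for almost every multiple of an arbitrary initial datum. The same holds for all data which are one-dimensional, radial, or have star-shaped level sets. The estimate has an explicit constant and is attained in every dimension. For non-degenerate one-dimensional and radial data with a single hump we obtain the exact rate and a conical extinction pattern. When the support is a ball and $N\ge2$, a single logarithm replaces the double one.}

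\section{Introduction}

When diffusion competes with absorption, the fate of the solutions is usually decided by a few critical exponents. Between two of them one expects self-similar behaviour, while each critical exponent needs a separate analysis. This paper carries out that analysis at the exponent $q=1$ for
\begin{equation}\label{gen}
\partial_t u-\Delta_p u+|\nabla u|^q=0,\qquad \Delta_pu:=\dv(|\nabla u|^{p-2}\nabla u),
\end{equation}
posed in $\RR^N$ with non-negative, compactly supported data, in the slow diffusion range $p>2$.

\subsection{The neighbouring cases}

For $p>2$ the theory has been developed for $q>1$, starting from the estimates of \cite{ATU,BtL}. If $1<q<p-1$, Lauren\c cot and V\'azquez \cite{LV} proved that the positivity set never shrinks, that it stays bounded, and that $t^{1/(q-1)}u(t)$ converges to a conical solution of a Hamilton-Jacobi equation. Logarithmic corrections appear at the critical exponents $q=p-1$ \cite{ILV} and $q=p-N/(N+1)$ \cite{IL15}. In \cite{LV} the case $q=1$ is singled out as an open problem, and extinction in finite time is expected only for $q<1$.

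That expectation agrees with what happens for linear diffusion. If $p=2$, extinction occurs for $q<1$ \cite{BLSS,ILS}, whereas for $q=1$ solutions remain positive and decay as $t\to\infty$ \cite{BRV96,BRV97}. For $p<2$ extinction has been studied in detail \cite{IL12,IL17,IL18,IL24}, and the optimal rates found there are the powers of $T-t$ dictated by scaling. We know of no earlier description of the case $p>2$, $q=1$.

\subsection{The critical exponent. Non-self-similar extinction}

We study the Cauchy problem
\begin{equation}\label{eq}
\partial_t u-\Delta_pu+|\nabla u|=0\quad\text{in }(0,\infty)\times\RR^N,\qquad u(0)=u_0 .
\end{equation}
Throughout the paper
$$
m:=p-1>1,\qquad \alpha:=\frac{p-1}{p-2},\qquad\text{so that}\quad \frac1\alpha+\frac1m=1,\quad \alpha-1=\frac1{m-1}.
$$
The equation is invariant under $u\mapsto\sigma^\alpha u(t/\sigma,x/\sigma)$. For every $V>0$ and every unit vector $\nu$ it has the travelling wave
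\begin{equation}\label{tw}
S_V\big(R-x\cdot\nu-(1-V)t\big),\qquad S_V(\zeta):=\alpha^{-\alpha}V^{1/(m-1)}\zeta_+^\alpha ,
\end{equation}
along which $|\nabla u|^m=Vu$ and $\Delta_pu=V|\nabla u|$. The front recedes when $V<1$, and this gives extinction at once. The difficulty is to find out how extinction takes place. Scaling does not change $V$, so it cannot tell which wave is selected.

The following heuristic picture describes what we shall prove. Near the extinction time $T$ the solution is made of receding waves that meet at a ridge. A front feels the ridge only through diffusion against the drift, an effect of size $\exp(-1/((p-2)V))$. In the time $\tau=|\log(T-t)|$ this suggests
$$
\frac{dV}{d\tau}\approx-\exp\Big(-\frac1{(p-2)V}\Big),\qquad V\sim\frac1{(p-2)\log\tau}.
$$
If the front is a collapsing sphere, its curvature has the larger effect $dV/d\tau\approx-(N-1)(p-2)V^2$. In both cases $V\to0$. Diffusion therefore disappears from the limit equation, and yet it fixes the amplitude of the solution.

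The double logarithm has the same origin as in Petrovskii's regularity test for the heat equation \cite{Pe}. Logarithmic corrections at an extinction time are also known for the Stefan problem \cite{HV}. Our upper bound is proved without any symmetry assumption, by means of new one-sided estimates for $\Delta_pu$.

\section{Preliminaries and main results}

We assume that $p>2$, $N\ge1$, and
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\RR^N),\qquad u_0\ge0,\qquad u_0\not\equiv0,\qquad \operatorname{supp}u_0\subset B(0,R_0).
\end{equation}
Let $0\le u_0^\eps\in C_c^\infty(\RR^N)$ converge uniformly to $u_0$, with uniformly bounded gradients. For $\eps\in(0,1)$ let $u^\eps$ solve
\begin{equation}\label{reg}
\partial_tu^\eps=\dv(\gamma^{m-1}\nabla u^\eps)-\gamma+\eps,\qquad \gamma:=(\eps^2+|\nabla u^\eps|^2)^{1/2},\qquad u^\eps(0)=u_0^\eps .
\end{equation}
The function $u^\eps$ is non-negative and smooth, with bounded derivatives on bounded time intervals \cite{LSU}, and $\gamma$ is bounded independently of $\eps$.

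\begin{prop}\label{wp}
Problem \eqref{eq} has a unique bounded viscosity solution $u$. It satisfies $0\le u\le\|u_0\|_\infty$ and $\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty$. Moreover:
\begin{itemize}
\item[(i)] the comparison principle holds, and the flow is a contraction in $L^\infty(\RR^N)$;
\item[(ii)] for $0<t_1<t_2$, $u^\eps\to u$ uniformly in $[0,t_2]\times\RR^N$, and $\nabla u^\eps\to\nabla u$ uniformly in $[t_1,t_2]\times\RR^N$;
\item[(iii)] $\nabla u$ is continuous for $t>0$, and $u$ is smooth where $\nabla u\ne0$.
\end{itemize}
\end{prop}

These facts are standard; compare \cite{BtL}. The comparison principle for bounded sub- and supersolutions with uniformly continuous data is \cite[Theorem~2.1]{GGIS}. It remains valid if $|\nabla u|$ is multiplied by any non-negative constant. Uniform convergence follows from the stability of viscosity solutions \cite{CIL}, applied to arbitrary translates of $u^\eps$. The function $u^\eps+\eps x_{N+1}$ solves the parabolic $p$-Laplacian equation in $\RR^{N+1}$ with a bounded right-hand side. The interior H\"older estimate for the gradient \cite[Chapter~IX]{DB} is therefore uniform in $\eps$. This gives (ii), and Schauder theory gives (iii). By compactness, the convergence in (ii) is uniform over the data $\lambda u_0$, $1\le\lambda\le2$.

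We write
$$
T=T(u_0):=\sup\{t:\ u(t)\not\equiv0\},\qquad M(t):=\|u(t)\|_\infty .
$$
Once $T$ is known to be finite we put $\ell:=T-t$ and $\tau:=-\log\ell$. A dot denotes $d/d\tau=\ell\,d/dt$. For $V\in(0,1)$ we say that $u$ is \emph{$V$-monotone from time $t_0$} if
$$
u(t',y)\le u(t,x)\qquad\text{whenever}\quad t_0\le t\le t',\quad |y-x|\le(1-V)(t'-t).
$$
This is the integrated form of $\partial_tu+(1-V)|\nabla u|\le0$, that is, of $\Delta_pu\le V|\nabla u|$.

\subsection{Statement of the main asymptotic results}

\begin{thm}\label{thA}
If $u_0>0$ in some ball of radius $R$, then
$$
R\le T\le 2R_0+4\alpha\|u_0\|_\infty^{1/\alpha},
$$
and $M(t)\le C(T-t)^\alpha$ on $[0,T)$ for some $C>0$. For each $V\in(0,1/2]$ there is $C_V$, depending only on $N$, $p$ and $V$, such that $u$ is $V$-monotone from time $C_V\|u_0\|_\infty^{1/\alpha}$.
\end{thm}

The next two theorems are the core of the paper. Put
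$$
\kappa_p:=\Big(\frac{p-2}{p-1}\Big)^{(p-1)/(p-2)}(p-2)^{-1/(p-2)} .
$$

\begin{thm}\label{thB}
There is $c_*>0$, depending only on $N$ and $p$, such that exactly one of the following alternatives holds.
\begin{itemize}
\item[\rm(I)] $M(t)\ge c_*(T-t)^\alpha$ for all $t\in[0,T)$.
\item[\rm(II)] For every $\eta>0$ and every $t$ close enough to $T$, the solution is $V$-monotone from time $t$ and satisfies $|\nabla u(t)|^{p-1}\le Vu(t)$, with
$$
V=\frac{1+\eta}{(p-2)\log|\log(T-t)|}.
$$
In particular,
\begin{equation}\label{loglog}
\limsup_{t\to T}\ \frac{\big(\log|\log(T-t)|\big)^{1/(p-2)}}{(T-t)^{(p-1)/(p-2)}}\ \|u(t)\|_\infty\le\kappa_p .
\end{equation}
\end{itemize}
\end{thm}

\begin{thm}\label{thC}
Alternative {\rm(II)} is stable under small perturbations of $u_0$ in $L^\infty$ within the class \eqref{data}. It holds:
\begin{itemize}
\item[(i)] for the datum $\lambda u_0$, where $u_0$ is arbitrary and $\lambda$ ranges over an open subset of $(0,\infty)$ whose complement has measure zero and is bounded away from $0$;
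\item[(ii)] whenever the sets $\{u_0>k\}$ are star-shaped with respect to a common point;
\item[(iii)] whenever $N=1$ or $u_0$ is radially symmetric.
\end{itemize}
\end{thm}

Thus self-similar extinction is non-generic in every dimension, and it is impossible in the classes (ii) and (iii).

The proofs go as follows. Section~\ref{s3} contains barriers and gradient bounds. In Section~\ref{s4} we derive a differential inequality for $\Delta_pu-\Phi(t,|\nabla u|)$, where $\Phi$ is concave in its second argument. It belongs to the family of one-sided estimates of \cite{BC,EV}, but it bounds $\Delta_pu$ from above. In Section~\ref{s5} we use it to widen the cone of monotonicity step by step. This strategy goes back to Caffarelli \cite{Ca}. Here explicit barriers take the place of Harnack's inequality, and they yield the sharp constant. In Section~\ref{s6} we show that (I) forces the monotone function $\lambda\mapsto T(\lambda u_0)$ to have an infinite upper derivative at $\lambda=1$. The use of almost everywhere differentiability in a parameter is Struwe's monotonicity trick \cite{St}. One-sided perturbations play a similar role in generic mean curvature flow \cite{CCMS}.

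\subsection{The question of exact rates}

A lower bound requires that $u_0$ be not too flat at the edge of its support, see Section~\ref{s8}. We assume that, for some $c_0\in(0,\|u_0\|_\infty)$,
\begin{equation}\label{nd}
|\nabla u_0|^{p-1}\ge c_0u_0\qquad\text{a.e. in }\{0<u_0<c_0\}.
\end{equation}
A function of one variable is \emph{unimodal} if it is first non-decreasing and then non-increasing. We consider three situations:
\begin{itemize}
\item[(a)] $N=1$ and $u_0$ is unimodal;
\item[(b)] $N\ge2$, $u_0$ is a unimodal function of $|x|$, and $u_0\le S_{1/N}(|x|-r_0)$ for some $r_0>0$;
\item[(c)] $N\ge2$ and $u_0$ is a non-increasing function of $|x|$.
\end{itemize}
Case (b) contains every unimodal profile supported in an annulus and placed far enough from the origin.

\begin{thm}\label{thD}
Assume \eqref{nd} and one of {\rm(a), (b), (c)}. Put
$$
\Lambda(t):=\begin{cases}\log|\log(T-t)|&\text{in cases {\rm(a)} and {\rm(b)}},\\ (N-1)\,|\log(T-t)|&\text{in case {\rm(c)}}.\end{cases}
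$$
There is a set $\Sigma$, which is a point in {\rm(a)}, a sphere in {\rm(b)} and the origin in {\rm(c)}, such that
$$
\lim_{t\to T}\ \sup_{x\in\RR^N}\left|\frac{\Lambda(t)^{1/(p-2)}}{(T-t)^\alpha}\,u(t,x)-\kappa_p\Big(1-\frac{\operatorname{dist}(x,\Sigma)}{T-t}\Big)_+^\alpha\right|=0 .
$$
\end{thm}

Cases (a) and (b) show that \eqref{loglog} is attained, constant included, in every dimension. The function $(T-t-\operatorname{dist}(x,\Sigma))_+^\alpha$ is a viscosity solution of $\partial_th+|\nabla h|=0$, so the pattern is non-diffusive. In case (c) its shape is the one found in \cite{ILV} for $q=p-1$ and $t\to\infty$.

\section{The positivity set and gradient bounds}\label{s3}

\begin{lem}\label{bar}
\begin{itemize}
\item[(i)] $u(t,x)=0$ if $|x|\ge R_0+2\alpha\|u_0\|_\infty^{1/\alpha}-t/2$.
\item[(ii)] If $u(t_0)>0$ in $B(x_0,R)$, then $T\ge t_0+R$. Hence, for $t<T$, every point lies within distance $\ell$ of a zero of $u(t)$.
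\item[(iii)] Let $0<R'<R$ and $0<k\le k_0$. If $u(t_0)\ge k$ in $B(x_0,R)$, then $u\ge k$ in $[t_0,t_0+s]\times\overline{B(x_0,R')}$, where $s>0$ depends only on $N$, $p$, $k_0$ and $R-R'$.
\item[(iv)] If $u_0\le S_{1/N}(|x|-r_0)$ with $r_0>0$, then $u(t)=0$ in $B(0,r_0)$ for all $t$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof.} The barriers below are $C^1$ and their derivatives vanish on the free boundary. It is therefore enough to check the differential inequalities away from it. Unbounded barriers are truncated by constants.

For (i), compare $u$ with \eqref{tw}, taking $V=1/2$, $R=R_0+2\alpha\|u_0\|_\infty^{1/\alpha}$, and all directions $\nu$.

For (ii), take $t_0=0$, $x_0=0$ and $R'<R$. For $t<R'$ let $\varphi=\delta e^{-t}((R'-t)^2-|x|^2)_+^\alpha$. Then $\partial_t\varphi+|\nabla\varphi|\le-\varphi$. Since $(\alpha-1)m=\alpha$, we also have
$$
-\Delta_p\varphi\le(2\alpha)^m(N+m-1)(\delta R)^{m-1}\varphi .
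$$
For small $\delta$, $\varphi$ is thus a subsolution lying initially below $u$. Hence $T\ge R'$.

Finally, for $\rho>0$ the function $S=S_V(|x|-\rho)$ satisfies
$$
\Delta_pS=V|\nabla S|+\frac{N-1}{|x|}|\nabla S|^m\le NV|\nabla S|.
$$
With $V=1/N$ it is a stationary supersolution, which gives (iv). The same inequality shows that
$$
k-S_V\Big(|x-x_0|-\frac{R+R'}2+(NV+1)(t-t_0)\Big)
$$
is a subsolution as long as $(NV+1)(t-t_0)\le(R-R')/2$. Choosing $V$ so that $S_V((R-R')/2)=k_0$ gives (iii). \qed

\medskip

We shall often use the following consequence of (ii). If $|\nabla u(t)|^m\le Bu(t)$, then $\alpha u(t)^{1/\alpha}$ is Lipschitz continuous with constant $B^{1/m}$, and therefore
\begin{equation}\label{conseq}
M(t)\le\alpha^{-\alpha}B^{1/(m-1)}\ell^\alpha,\qquad \|\nabla u(t)\|_\infty^{m-1}\le B\ell/\alpha .
\end{equation}

We next introduce the linearization of \eqref{reg}. Put
$$
n:=\frac{\nabla u^\eps}\gamma,\qquad X:=D^2u^\eps,\qquad A:=\gamma^{m-1}\big(I+(m-1)n\otimes n\big),
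$$
$$
E:=\dv(\gamma^{m-1}\nabla u^\eps)=\tr(AX),\qquad \cL z:=\partial_tz-\dv(A\nabla z)+n\cdot\nabla z .
$$
The first derivatives of $u^\eps$ solve $\cL z=0$. Since $E=\partial_tu^\eps+\gamma-\eps$ and $|n|^2=1-\eps^2/\gamma^2$, the chain rule gives
\begin{align}
\cL E=\cL\gamma&=-\gamma^{-1}\tr\big((I-n\otimes n)XAX\big)\le-\eps^2\gamma^{m-4}|X|^2,\label{Lg}\\
\cL u^\eps&=-(m-1)E+(m-1)\eps^2\dv(\gamma^{m-3}\nabla u^\eps)+\eps-\eps^2/\gamma.\label{Lu}
\end{align}
These identities also hold for $\eps=0$ on the set $\{\nabla u\ne0\}$.

\begin{lem}\label{contact}
Let $F=F(t,k)$ be smooth and positive. Suppose that $|\nabla u|^m\le F(t,u)$ near $(\bar t,\bar x)$ for $t\le\bar t$, with equality at $(\bar t,\bar x)$, where $\bar t>0$. Put $H:=-\dv(\nabla u/|\nabla u|)$. Then, at that point,
\begin{align}
\Delta_pu&=|\nabla u|F_k-FH,\label{c1}\\
F_t&\le mF^{1+1/m}F_{kk}-(m-1)FF_kH-\frac mN F^{2-1/m}H^2.\label{c2}
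\end{align}
\end{lem}

\noindent\textbf{Proof.} Write $g=|\nabla u|$. At the contact point $g>0$, $\nabla g^m=F_k\nabla u$, and $\cL(g^m-F(t,u))\ge0$. The second relation gives \eqref{c1}, and also $A\nabla g\cdot\nabla g=F_k^2g^{3-m}/m$. The tangential part of $X$ has trace $-gH$, so \eqref{Lg} yields $\cL g\le-g^mH^2/N$. Hence
\begin{align*}
\cL g^m&\le-\frac mNg^{2m-1}H^2-(m-1)gF_k^2,\\
\cL\big(F(t,u)\big)&=F_t-(m-1)F_k\Delta_pu-mg^{m+1}F_{kk},
\end{align*}
and \eqref{c2} follows from \eqref{c1}. \qed

\medskip

In all applications of this lemma, $F$ blows up at the initial time. Since $\nabla u$ is bounded, continuous and compactly supported, the inequality $|\nabla u|^m<F(t,u)$ can only fail through a first contact.

\begin{lem}\label{typeI}
There is $C=C(N,p)$ such that
\begin{equation}\label{bern}
\|\nabla u(t)\|_\infty\le CM(t_0)^{2/p}(t-t_0)^{-1/p},\qquad t>t_0\ge0.
\end{equation}
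There is $Y$, depending only on $N$, $p$, an upper bound for $\|\nabla u_0\|_\infty$ and a lower bound for $T$, such that
\begin{equation}\label{tI}
\|\nabla u(t)\|_\infty^{m-1}\le Y\ell,\qquad M(t)\le Y^{1/(m-1)}\ell^\alpha,\qquad 0\le t<T.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} The bound \eqref{bern} is a Bernstein estimate of the kind obtained in \cite{BtL}. Let $M=M(t_0)>0$ and $F=b(t)(1+k/M)^\theta$ for $0\le k\le M$. Maximizing the right-hand side of \eqref{c2} over $H$ gives $F_t\le F^{1/m}(mFF_{kk}+CF_k^2)$ at a contact. For small $\theta=\theta(N,p)$ this implies $b'\le-cb^{2+1/m}/M^2$ with $c=c(N,p)>0$. The last inequality is false for $b=(C'M^2/(t-t_0))^{m/p}$ with $C'$ large. This proves \eqref{bern}.

By Lemma~\ref{bar}(ii), $M(t)\le\ell\|\nabla u(t)\|_\infty$. Put $G(\ell):=\ell^{1-\alpha}\|\nabla u(T-\ell)\|_\infty$. Then \eqref{bern} with $t_0=T-2\ell$ gives $G(\ell)\le CG(2\ell)^{2/p}$ for $\ell\le T/2$. As $2/p<1$, induction over dyadic intervals shows that
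$$
G\le\max\{C^{p/(p-2)},\,(2/T)^{\alpha-1}\|\nabla u_0\|_\infty\}\quad\text{on }(0,T].
$$
This proves \eqref{tI}. \qed

\section{Time monotonicity of the solution}\label{s4}

In Sections~\ref{s4} to~\ref{s6}, $o_\eps(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in $x$. We use the maximum principle in the following form: if $Q$ is smooth and bounded, and $\cL Q\le0$ wherever $Q>0$, then $\sup_xQ_+$ is non-increasing in time.

For $V\in(0,1/2]$ we say that $(H_V)$ holds at time $t_1$ if
$$
E\le V\gamma+o_\eps(1)\qquad\text{at }t=t_1 .
$$
By \eqref{Lg}, $\cL(E-V\gamma)\le0$, so $(H_V)$ then holds at all later times. Thus $\partial_tu^\eps+(1-V)|\nabla u^\eps|\le o_\eps(1)$ for $t\ge t_1$. In the limit, $u$ is $V$-monotone from time $t_1$. In particular $\Delta_pu\le V|\nabla u|$ at all points where $t>t_1$ and $\nabla u\neq0$.

\begin{prop}\label{mono}
For $V\in(0,1/2]$ there is $C_V=C(N,p,V)$ such that, for every $t_0\in[0,T)$, $(H_V)$ holds at time $t_0+C_VM(t_0)^{1/\alpha}$.
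\end{prop}

The proof needs two lemmas. The first is a version of the homogeneity estimate of B\'enilan and Crandall \cite{BC}. Let $u^\eps_\lambda$ be the solution of \eqref{reg} with datum $\lambda u_0^\eps$, and put $\psi:=\lambda\,\partial_\lambda u_\lambda^\eps$. With $E$, $\gamma$ and $\cL$ computed for $u^\eps_\lambda$, we have $\cL\psi=0$ and $\psi(0)=u^\eps_\lambda(0)$. Hence $\psi$ is bounded and non-negative.

\begin{lem}\label{bc}
For $t>t_0\ge0$,
\begin{equation}\label{bc1}
(m-1)(t-t_0)E(t)\le M(t_0)+o_\eps(1).
\end{equation}
Moreover, uniformly in $\lambda\in[1,2]$,
\begin{equation}\label{bc2}
(m-1)\,t\,E(t)\le\psi(t)+o_\eps(1).
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Let $W:=u^\eps+(m-1)(t-t_0)E+\sqrt\eps\,\gamma$. By \eqref{Lg}, \eqref{Lu} and the bounds $\eps\le\gamma\le C$,
$$
\cL W\le C\eps^2\gamma^{m-3}|X|+\eps-\eps^{5/2}\gamma^{m-4}|X|^2\le C\eps^{3/2}\gamma^{m-2}+\eps\le C\sqrt\eps .
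$$
The maximum principle applied to $W$ gives \eqref{bc1}. Applied to $W-\psi$ with $t_0=0$, it gives \eqref{bc2}. \qed

\medskip

The second lemma is our main tool. Put $C_0:=2(N+m-1)$.

\begin{lem}\label{key}
Let $\Phi(t,\gamma)$ be $C^1$ in $t$ and $C^2$ in $\gamma$, with $\Phi_\gamma\le1/2$ and $\Phi_{\gamma\gamma}<0$. Then
\begin{equation}\label{keyi}
\cL\big(E-\Phi(t,\gamma)\big)\le-\Phi_t-\frac{\gamma^{1-m}E^2}{C_0\gamma+m/|\Phi_{\gamma\gamma}|}.
\end{equation}
\end{lem}

\noindent\textbf{Proof.} Since $\nabla\gamma=Xn$, the chain rule and \eqref{Lg} give
$$
\cL(E-\Phi)=-\Phi_t-\tr(BXAX),\qquad B:=\frac{1-\Phi_\gamma}\gamma(I-n\otimes n)+|\Phi_{\gamma\gamma}|\,n\otimes n .
$$
The eigenvalues of $B$ are at least $1/(2\gamma)$ on $n^\perp$, and at least $\min\{1/(2\gamma),|\Phi_{\gamma\gamma}|\}$ in the direction of $n$. The corresponding eigenvalues of $A$ are $\gamma^{m-1}$ and at most $m\gamma^{m-1}$. Hence
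$$
\tr(AB^{-1})\le\gamma^{m-1}\big(C_0\gamma+m/|\Phi_{\gamma\gamma}|\big).
$$
Finally, by the Cauchy-Schwarz inequality,
$$
E^2=\big[\tr\big((A^{1/2}XB^{1/2})(B^{-1/2}A^{1/2})\big)\big]^2\le\tr(BXAX)\,\tr(AB^{-1}).
$$
\qed

\medskip

\noindent\textbf{Proof of Proposition~\ref{mono}.} Constants in this proof depend only on $N$, $p$ and $V$. Let $s:=M(t_0)^{1/\alpha}$ and $t_1:=t_0+s$. By \eqref{bc1},
$$
E(t_1)\le f_0+o_\eps(1),\qquad f_0:=s^{\alpha-1}/(m-1).
$$
By \eqref{bern} and Proposition~\ref{wp}(ii), we have $\gamma\le G:=Cs^{\alpha-1}$ on any given bounded time interval starting at $t_1$, provided $\eps$ is small. Put $\vartheta:=\min\{1,m-1\}/2$ and $\theta:=m-1-\vartheta>0$, and take
$$
\Phi(t,\gamma):=f(t)+V\gamma\Big(1-\frac12\Big(\frac\gamma G\Big)^\theta\Big),\qquad f\ge0,\quad f(t_1)=f_0 .
$$
Then $\Phi_\gamma\le V$, $\Phi_{\gamma\gamma}<0$, and $C_0\gamma+m/|\Phi_{\gamma\gamma}|\le C\gamma^{1-\theta}G^\theta$. Where $E>\Phi$ we have
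$$
E^2\ge(f+V\gamma/2)^2\ge f^{1-\vartheta}(V\gamma/2)^{1+\vartheta}.
$$
The powers of $\gamma$ in \eqref{keyi} cancel, and at such points
$$
\cL(E-\Phi)\le-f'-cG^{-\theta}f^{1-\vartheta}.
$$
Choose $f$ so that the right-hand side is zero. Then $f$ vanishes after a time $f_0^\vartheta G^\theta/(c\vartheta)=Cs$. At that moment $E\le\Phi+o_\eps(1)\le V\gamma+o_\eps(1)$. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thA}.} Combine Lemma~\ref{bar}(i) and (ii), the bound \eqref{tI}, and Proposition~\ref{mono} with $t_0=0$. \qed

\section{The log-log estimate}\label{s5}

We set up a loop. Monotonicity gives a sharp gradient bound, and the gradient bound improves the monotonicity.

\begin{lem}\label{relax}
If $(H_V)$ holds at time $t_1<T$, then
$$
|\nabla u|^m\le B(t)\,u,\qquad B(t):=\frac V{1-e^{-V(\tau-\tau_1)}},\qquad t_1<t<T,
$$
where $\tau_1=-\log(T-t_1)$.
\end{lem}

\noindent\textbf{Proof.} We have $B>V$ and $B'=-B(B-V)/\ell$. Fix $t_2\in(t_1,T)$ and $\delta>0$. Suppose that there is a first contact with $F=B(t)(k+\delta)$ in $(t_1,t_2]$. By \eqref{c1}, $FH\ge(B-V)|\nabla u|$ there. So \eqref{c2} gives
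$$
B'\le-(m-1)B(B-V)\frac{|\nabla u|}{u+\delta}=-\frac{mB(B-V)B^{1/m}}{\alpha(u+\delta)^{1/\alpha}} .
$$
At the contact time, $\alpha(u+\delta)^{1/\alpha}$ is Lipschitz continuous with constant $B^{1/m}$. By Lemma~\ref{bar}(ii) it is at most $\alpha\delta^{1/\alpha}+B^{1/m}\ell$. Hence
$$
B'\le-\frac{mB(B-V)}{\ell+\alpha\delta^{1/\alpha}V^{-1/m}} .
$$
Since $m>1$, this is impossible for small $\delta$. Let $\delta\to0$. \qed

\medskip

The next lemma contains a term in $\psi$, which will be used only in Section~\ref{s6}.

\begin{lem}\label{expo}
Let $0\le t_1<t_2<T^*$, and in this lemma put $\ell=T^*-t$ and $\tau=-\log\ell$. Given $V_-,Y,\eta>0$, let
\begin{equation}\label{mua}
\mu:=\frac{\alpha(1+\eta)}{(m-1)V_-^2},\qquad 0<a\le\frac{\alpha\eta\,e^{-\mu Y}}{C_0\,\mu Y\,(m+(m-1)\mu Y)} .
\end{equation}
Let $\phi(\tau,y):=v(\tau)-ae^{\mu y}$. Assume that, for $t\in[t_1,t_2]$,
$$
\dot v\ge-a,\qquad V_-\le\phi\le\tfrac12\ \text{ for }0\le y\le Y,\qquad \gamma^{m-1}\le Y\ell .
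$$
Then, for every $K\ge0$, the function $Q:=E-\gamma\,\phi(\tau,\gamma^{m-1}/\ell)-K\ell^a\psi$ is such that $\sup_xQ_+$ is non-increasing on $[t_1,t_2]$.
\end{lem}

\noindent\textbf{Proof.} Put $y=\gamma^{m-1}/\ell$, $\Phi=\gamma\phi$, $\zeta=K\ell^a\psi\ge0$, and
$$
D:=a\mu e^{\mu y}\big(m+(m-1)\mu y\big).
$$
Direct computation gives
$$
\Phi_t=\frac\gamma\ell\big(\dot v-a\mu ye^{\mu y}\big),\quad \Phi_\gamma\le\phi,\quad \gamma\Phi_{\gamma\gamma}=-(m-1)yD,\quad \cL\zeta=-\frac{a\zeta}\ell .
$$
By \eqref{mua}, $C_0yD\le\alpha\eta$. The fraction in \eqref{keyi} is therefore
$$
\frac{E^2D}{\gamma\ell\,(C_0yD+\alpha)}\ge\frac{E^2D}{\gamma\ell\,\alpha(1+\eta)}=\frac{E^2}{\gamma\ell V_-^2}\,ae^{\mu y}(\alpha+\mu y).
$$
Where $Q>0$ we have $E^2\ge\gamma^2V_-^2+2\gamma V_-\zeta$. At such points
$$
\cL Q\le-\frac\gamma\ell\big(\dot v+\alpha ae^{\mu y}\big)+\frac{a\zeta}\ell\Big(1-\frac2{V_-}\Big)\le0 .
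$$
\qed

\begin{lem}\label{step}
For $\eta\in(0,1/10]$ put
$$
c_\eta:=\frac{(1+\eta)(1+2\eta)}{(1-2\eta)^2},\qquad \Delta(V):=\exp\Big(\frac{c_\eta+\eta}{(m-1)V}\Big).
$$
There is $V_\eta\in(0,1/4]$, depending only on $N$, $p$ and $\eta$, with the following property. If $V\le V_\eta$ and $(H_V)$ holds at $\tau=\tau_1$, then, for $\tau\ge\tau_1+\Delta(V)$, $(H_{(1-\eta)V})$ holds and $|\nabla u|^m\le(1+\eta)Vu$.
\end{lem}

\noindent\textbf{Proof.} By Lemma~\ref{relax}, $|\nabla u|^m\le(1+\eta)Vu$ for
$$
\tau\ge\tau_2:=\tau_1+V^{-1}\log(1+1/\eta).
$$
By \eqref{conseq}, on any bounded interval of such $\tau$ and for small $\eps$,
$$
\gamma^{m-1}\le Y\ell,\qquad Y:=(1+2\eta)V/\alpha .
$$
We apply Lemma~\ref{expo} with $T^*=T$, $K=0$ and $V_-=(1-2\eta)V$. Then $\mu Y=c_\eta/((m-1)V)$. The choice $a:=V^3e^{-\mu Y}$ satisfies \eqref{mua} when $V$ is small.

Let $v$ decrease at rate $a$, from $v(\tau_2)=V+V^3$ down to $(1-\eta)V$. This takes a $\tau$-time at most $V^{-2}e^{\mu Y}$, and for small $V$ we have $V_-\le\phi\le1/2$ throughout. Initially $\phi\ge V$, so $Q\le o_\eps(1)$. At the end $\phi\le(1-\eta)V$, so $(H_{(1-\eta)V})$ holds. For small $V$ the total time elapsed since $\tau_1$ is at most $\Delta(V)$. \qed

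\medskip

\noindent\textbf{Proof of Theorem~\ref{thB}.} Let $V_*$ be the number $V_\eta$ for $\eta=1/10$, and put $c_*:=C_{V_*}^{-\alpha}$. If (I) fails at some time $t_0$, then by Proposition~\ref{mono} $(H_{V_*})$ holds at a time smaller than $T$. Iterating Lemma~\ref{step} with $\eta=1/10$, we see that every $(H_V)$ holds at some time smaller than $T$.

Now fix any $\eta\in(0,1/10]$, and let $(H_{V_\eta})$ hold at $\tau=\tau_0$. Put
$$
W_j:=(1-\eta)^jV_\eta,\qquad \tau_{j+1}:=\tau_j+\Delta(W_j).
$$
For $\tau\in[\tau_{j+1},\tau_{j+2}]$, Lemma~\ref{step} gives both assertions of (II) with $(1+\eta)W_j$ in place of $V$. The numbers $\Delta(W_j)$ grow faster than geometrically, so for these $\tau$
$$
\log\tau\le\log\tau_{j+2}\sim\frac{c_\eta+\eta}{(m-1)(1-\eta)W_j}\qquad(j\to\infty).
$$
Since $c_\eta\to1$ as $\eta\to0$, this proves the first part of (II). Estimate \eqref{loglog} follows from \eqref{conseq}, and it is incompatible with (I). \qed

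\section{Exclusion of the self-similar rate}\label{s6}

\begin{prop}\label{dini}
If there is $D>0$ such that $T(e^hu_0)\le T(u_0)+Dh$ for all small $h>0$, then {\rm(II)} holds.
\end{prop}

\noindent\textbf{Proof.} Suppose that (I) holds. Let $u_\lambda$ be the solution with datum $\lambda u_0$, and let $T=T(u_0)$. The idea is to use the parameter $\lambda$ as a new time variable.

\smallskip
\emph{Step 1: choice of constants.} By (I) and \eqref{tI} there is $c_1>0$ such that, for each $t<T$, we have $u(t)\ge c_*\ell^\alpha/2$ in some ball of radius $c_1\ell$. Fix a Lipschitz function $\chi\not\equiv0$ with $0\le\chi\le c_*/2$ and support in $B(0,c_1)$. Let $Z_V$ solve
\begin{equation}\label{ZV}
\partial_sZ=\Delta_pZ-V|\nabla Z|,\qquad Z(0)=\chi .
\end{equation}
By comparison with a Barenblatt solution \cite{KV}, there is $s_0>0$ such that $Z_0(s_0)>0$ on $\overline{B(0,3)}$. By the stability of viscosity solutions we can fix $V\in(0,1/2]$ such that $Z_V(s_0)>0$ on $\overline{B(0,3)}$.

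Let $Y-1$ be a constant for which \eqref{tI} holds for all $u_\lambda$, $1\le\lambda\le2$. Put $V_-=V/2$, $\eta=1$ and $v\equiv V$. Choose $\mu$ and $a$ as in \eqref{mua}, with $ae^{\mu Y}\le V/2$. Finally, define $K$ by $K(T/2)^a=2/((m-1)T)$.

\smallskip
\emph{Step 2: a differential inequality in $\lambda$.} Take $\bar t<T$ close to $T$, and put
$$
\bar\ell:=T-\bar t,\qquad h:=\bar\ell/D,\qquad T^*:=T+\bar\ell .
$$
By assumption, $T(\lambda u_0)\le T^*$ for $1\le\lambda\le e^h$. For these $\lambda$ and small $\eps$, the approximations $u^\eps_\lambda$ therefore satisfy $\gamma^{m-1}\le Y(T^*-t)$ on $[T/2,\bar t\,]$. The function $Q$ of Lemma~\ref{expo} is at most $o_\eps(1)$ at $t=T/2$, by \eqref{bc2} and the choice of $K$. Hence, uniformly in $\lambda\in[1,e^h]$,
\begin{equation}\label{lam}
E\le V\gamma+\omega\psi+o_\eps(1)\quad\text{at }t=\bar t,\qquad \omega:=K(2\bar\ell)^a .
\end{equation}

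\smallskip
\emph{Step 3: conclusion.} For $0\le s\le h/\omega$ put $U^\eps(s,x):=u^\eps_\lambda(\bar t,x)$, where $\lambda=e^{\omega s}$. Then $\partial_sU^\eps=\omega\psi$, and \eqref{lam} becomes
$$
\partial_sU^\eps\ge\dv(\gamma^{m-1}\nabla U^\eps)-V\gamma-o_\eps(1).
$$
So the uniform limit $U(s,x)=u_\lambda(\bar t,x)$ is a viscosity supersolution of the equation in \eqref{ZV}. By Step~1 and comparison, there is $\bar x$ such that
$$
U(s,x)\ge\bar\ell^{\,\alpha}Z_V\big(s/\bar\ell,\,(x-\bar x)/\bar\ell\,\big).
$$
Since $\omega\to0$ as $\bar t\to T$, we may assume that $s_0\bar\ell<h/\omega$. Taking $s=s_0\bar\ell$, we find $\lambda\le e^h$ such that $u_\lambda(\bar t)>0$ in $B(\bar x,3\bar\ell)$. Lemma~\ref{bar}(ii) then gives $T(\lambda u_0)\ge\bar t+3\bar\ell>T^*$, a contradiction. \qed

\medskip

For the symmetric cases we need an elementary formula. If $F=b\,k\,h(z)$ with $z=\alpha k^{1/\alpha}/L$, where $b$ and $L$ do not depend on $k$, then
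\begin{equation}\label{form}
F_k=b\Big(h+\frac z\alpha h'\Big),\qquad mk^{1+1/m}F_{kk}=\frac{bk}L\big((2m-1)h'+(m-1)zh''\big).
\end{equation}

\begin{prop}\label{rad}
If $N=1$ or $u_0$ is radially symmetric, then {\rm(II)} holds.
\end{prop}

\noindent\textbf{Proof.} Write $r=x$ if $N=1$, and $r=|x|$ otherwise. Fix $b_0>0$, and put
$$
Z:=1+\alpha Y^{1/m},\qquad \mu:=\frac1{(m-1)b_0^{1+1/m}},\qquad a:=\frac{e^{-\mu Z}}{1+\mu Z},
$$
with $Y$ as in \eqref{tI}. Let $b$ solve $\dot b=-(a\mu/4)\,b^{2+1/m}$ with $b=+\infty$ at $t=0$. It reaches $b_0$ at a finite value of $\tau$, that is, at a time $t_0<T$. For $\delta>0$ consider
$$
F=b\,(k+\delta)\,h(z),\qquad h(z)=2-ae^{\mu z},\qquad z=\alpha(k+\delta)^{1/\alpha}/\ell .
$$
If $\delta$ is small, then $z\le Z$ for $k\le M(t)$ and $t\le t_0$. In that range $1\le h\le2$ and $F_k>0$.

Suppose that $(-\partial_ru)_+^m$ has a first contact with $F(t,u)$ in $(0,t_0]$. At that point $H=(N-1)/r\ge0$, so \eqref{c2} gives $F_t\le mF^{1+1/m}F_{kk}$. By \eqref{form} this reads
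$$
\frac{\dot b}b\,h-a\mu ze^{\mu z}\le-(bh)^{1+1/m}a\mu e^{\mu z}\big(2m-1+(m-1)\mu z\big).
$$
Since $b\ge b_0$, the right-hand side is at most $-a\mu b^{1+1/m}-a\mu ze^{\mu z}$. Hence $\dot b\le-(a\mu/2)\,b^{2+1/m}$, which is false. Letting $\delta\to0$, we obtain $(-\partial_ru)_+^m\le2b_0u$ at time $t_0$.

By Lemma~\ref{bar}(ii), $u(t_0,\cdot)$ has a zero in $[r,r+2(T-t_0)]$ for every $r$. Therefore
$$
\alpha M(t_0)^{1/\alpha}\le2(2b_0)^{1/m}(T-t_0).
$$
For small $b_0$ this rules out (I). \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thC}.} Alternative (II) holds if and only if there are $t_0<t_1$ with $u(t_1)\not\equiv0$ and $M(t_0)<c_*(t_1-t_0)^\alpha$. By Proposition~\ref{wp}(i), this condition is open in $L^\infty$.

For small $\lambda$ the datum $\lambda u_0$ violates (I) at $t=0$, because $T(\lambda u_0)\ge R$ by Theorem~\ref{thA}. The function $\lambda\mapsto T(\lambda u_0)$ is finite and non-decreasing, so it is differentiable almost everywhere. Proposition~\ref{dini} applies at each point of differentiability, and (i) follows.

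For (ii), place the common point at the origin. Then $\sigma^\alpha u_0(x)\le\sigma^\alpha u_0(x/\sigma)$ for $\sigma\ge1$. By comparison and scaling, $T(\sigma^\alpha u_0)\le\sigma T(u_0)$, and Proposition~\ref{dini} applies again. Assertion (iii) is Proposition~\ref{rad}. \qed

\section{Convergence to the conical pattern}\label{s7}

We now work under the assumptions of Theorem~\ref{thD}. Again $r=x$ in case (a), and $r=|x|$ otherwise. We obtain $u_0^\eps$ by mollifying the profile of $u_0$, extended evenly in case (c), with an even, log-concave, compactly supported kernel. This preserves unimodality \cite{Ib}. By Sturm's theorem on sign changes \cite{An}, $u^\eps(t)$ remains unimodal in $r$, and it remains non-increasing in case (c). The same is then true of $u(t)$. On each side of the maximum, $\partial_ru^\eps$ has one sign and solves a linear parabolic equation. So, by the strong maximum principle, $\partial_ru^\eps\ne0$ wherever $t>0$ and $u^\eps(t,r)<\|u^\eps(t)\|_\infty$, except at the origin in case (b).

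Choose $t_j\to T$ and $r_j\to r_*$ with $u(t_j,r_j)>0$, taking $r_j=0$ in case (c). In case (b), Lemma~\ref{bar}(iv) shows that $u=0$ for $r\le r_0$, so $r_*\ge r_0$. We put $\Sigma:=\{r=r_*\}$.

Fix $\eta\in(0,1/12)$. By Theorems~\ref{thB} and~\ref{thC}(iii), $u$ is $\eta$-monotone from some time $t_1\in(0,T)$. The positivity set of $u(t)$ is an interval in $r$, and it contains no ball of radius greater than $\ell$. Hence, for $t_1\le t<T$,
\begin{equation}\label{supp}
u(t,r)>0\ \text{ if }|r-r_*|<(1-\eta)\ell,\qquad u(t,r)=0\ \text{ if }|r-r_*|\ge(1+\eta)\ell .
\end{equation}

\begin{prop}\label{low}
Let $\theta:=1-5\eta$. There is a positive function $b(t)$ such that
$$
\liminf_{t\to T}\,(m-1)\Lambda(t)\,b(t)\ge1-C\eta,
$$
where $C$ is independent of $\eta$, and such that, for $t_1\le t<T$ and $0<\xi\le\theta$,
\begin{equation}\label{lowb}
u(t,r)\ge k(t,\xi):=b(t)^{1/(m-1)}\Big(\frac{\xi\ell}\alpha\Big)^\alpha\qquad\text{if }|r-r_*|\le(1-2\eta-\xi)\ell .
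\end{equation}
\end{prop}

\noindent\textbf{Proof.} We bound $|\partial_ru|^m$ from below by
$$
F_0(t,k):=b\,k\,h,\qquad h:=1-\omega,\qquad \omega:=e^{\mu(\xi-\theta)},\qquad \xi:=\frac{\alpha k^{1/\alpha}}{b^{1/m}\ell},
$$
on the range $0\le k\le K(t):=k(t,\theta)$. The function $b$ will be decreasing, with a small initial value $b_0$. The function $\mu$ will be non-decreasing, and so large that
\begin{equation}\label{width}
\int_0^{k(t,\xi)}\frac{dk}{F_0^{1/m}}=\ell\int_0^\xi h^{-1/m}\,d\xi'\le\Big(\xi+\frac C\mu\Big)\ell\le(\xi+\eta)\ell .
\end{equation}

We argue by continuity on the property
\begin{equation}\label{star}
u(t,r)>k(t,\xi)\qquad\text{for }\xi\in\{\eta,\theta\}\ \text{ and }\ |r-r_*|\le(1-3\eta-\xi)\ell .
\end{equation}
If $b_0$ is small, \eqref{star} holds at $t_1$ by \eqref{supp}. We also take $b_0$ so small that $b_0\le c_0$, $K(0)\le c_0/2$ and $K(0)<M(t_1)/2$. In case (c) the last condition and the Lipschitz bound give $c_2>0$, independent of $b_0$, such that $u(t,c_2)>K(t)$ for $t\le t_1$. Let $[t_1,\bar t)$ be the largest subinterval of $[t_1,T)$ starting at $t_1$ on which \eqref{star} holds. Then $M(t)>K(t)$ for all $t<\bar t$.

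\smallskip
\emph{Step 1: reduction to an inequality.} Let $v:=|\partial_ru^\eps|$ and $F:=\cA(v)$, where $\cA(v):=(\eps^2+v^2)^{(m-1)/2}v$. Fix $t'<\bar t$ and $\delta>0$. We claim that, for small $\eps$,
\begin{equation}\label{claim}
F>F_0(t,u^\eps)-\delta(1+t)\qquad\text{wherever }t\le t'\text{ and }u^\eps\le K(t).
\end{equation}
At $t=0$ this follows from \eqref{nd}. Suppose that there is a first contact. At that point $\delta/b_0\le u^\eps<K(t)<\|u^\eps(t)\|_\infty$. The position of the contact is restricted as follows:
\begin{itemize}
\item in case (b), $r\ge r_0$;
\item in case (c), $r\ge c_3\ell$ with $c_3:=\min\{\eta,c_2/T\}$; moreover $r\ge(1-4\eta)\ell$ if $t\ge t_1$ and $\xi\le\eta$.
\end{itemize}
In particular $v>0$, and near the contact we may use the level $k=u^\eps$ as space variable. With the upper sign on the decreasing branch, \eqref{reg} becomes
$$
\partial_kr=\mp\frac1v,\qquad \pm\partial_tr=F_k\mp\frac{(N-1)\gamma^{m-1}}r-\frac{\gamma-\eps}v .
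$$
Differentiating the second equation in $k$, we get
\begin{align*}
F_t={}&\cA'(v)v^2F_{kk}-\Big(\eps-\frac{\eps^2}\gamma\Big)F_k\\
&\mp\frac{(N-1)(m-1)\gamma^{m-3}v^3}r\,F_k-\frac{(N-1)\cA'(v)\gamma^{m-1}v}{r^2}.
\end{align*}
At the contact, $F_t\le\partial_tF_0-\delta$, $F_k=\partial_kF_0$ and $F_{kk}\ge\partial_k^2F_0$. The derivatives of $F_0$ are bounded there, independently of $\eps$. As $\eps\to0$, the quantities $\cA'v^2$, $\gamma^{m-3}v^3$ and $\cA'\gamma^{m-1}v$ differ by $o(1)$ from $mF^{1+1/m}$, $F$ and $mF^{2-1/m}$, uniformly for bounded $v$. So the contact is impossible for small $\eps$, provided that
$$
\partial_tF_0\le mF^{1+1/m}\partial_k^2F_0\mp\frac{(N-1)(m-1)}rF\,\partial_kF_0-\frac{m(N-1)}{r^2}F^{2-1/m}
$$
for all $0\le F\le bk$.

Put $\rho:=-\dot b/b$. We have
$$
\frac{\ell\,\partial_tF_0}{bk}\le-\rho h-\mu\xi\omega+\dot\mu\omega,\qquad -b\mu\xi\omega\le\partial_kF_0\le b,\qquad F^{2-1/m}\le\frac{b^2k\,\xi\ell}\alpha .
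$$
By \eqref{form} with $L=b^{1/m}\ell$, it is therefore enough to have
\begin{equation}\label{dag}
\begin{split}
\rho h+\big(1-(m-1)b\mu\big)\mu\xi\omega\ \ge{}&(2m-1)b\mu\omega+\dot\mu\omega\\
&+(m-1)(N-1)\,b\Big(\frac{\sigma\ell}r+\frac{\xi\ell^2}{r^2}\Big),
\end{split}
\end{equation}
where $\sigma=1$ on the decreasing branch and $\sigma=\mu\xi\omega$ on the increasing one.

\smallskip
\emph{Step 2: choice of $b$ and $\mu$ in cases} (a) \emph{and} (b). Take
$$
\mu:=\frac{1-\eta}{(m-1)b},\qquad \rho:=C_1\big(e^{-\mu\theta}+b\ell\big).
$$
The second relation is a differential equation for $b$, and $\dot\mu=\rho\mu$. Inequality \eqref{dag} follows from
$$
\rho h+\eta\mu\xi\omega\ge C_2\omega+\rho\mu\omega+C_2b\ell(1+\mu\xi\omega),
$$
where $C_2$ does not depend on $b_0$ or $C_1$. Distinguishing whether or not $\mu\xi\le4C_2/\eta$, we find
$$
C_2\omega\le\tfrac14\eta\mu\xi\omega+C_3e^{-\mu\theta},
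$$
with $C_3$ also independent of $b_0$ and $C_1$. Fix $C_1:=4(C_2+C_3)$, and then take $b_0$ small, so that $\mu$ is large and $\rho$ is small. Then $C_2b\ell\le\eta/4$. Distinguishing whether or not $\xi\ge\theta/2$, we also get $\rho\mu\omega\le\frac14\eta\mu\xi\omega+\frac14\rho$. It remains to check that
$$
\rho h+\tfrac14\eta\mu\xi\omega\ge\tfrac12\rho .
$$
This is clear if $h\ge1/2$. If $h<1/2$, then $\omega>1/2$ and $\xi\ge\theta/2$, so the second term alone is large.

Finally, $\dot\mu=C_1\mu e^{-\mu\theta}+C_4\ell$ and $\int\ell\,d\tau=T$. For any $\theta'<\theta$, the function $\tilde\mu:=\mu-C_4\int\ell\,d\tau$ thus has derivative at most $Ce^{-\theta'\tilde\mu}$. Hence $\limsup\mu/\log\tau\le1/\theta$, that is,
$$
\liminf_{t\to T}\,(m-1)\,b\log\tau\ge(1-\eta)\theta .
$$

\smallskip
\emph{Step 3: choice of $b$ and $\mu$ in case} (c). Take $\mu$ constant, and so large that \eqref{width} holds and $\mu\omega\le\eta$, $\omega\le\eta$ for $\xi\le\eta$. Take $\rho=c(\tau)\,b$, with $c$ positive, bounded and continuous. Only the decreasing branch is present.

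For $\xi\ge\eta$ and small $b_0$, the left-hand side of \eqref{dag} is at least $\mu\eta e^{-\mu\theta}/2$. The right-hand side is $O(b_0)$, because $r\ge c_3\ell$. So \eqref{dag} holds in this range.

For $\xi\le\eta$, the left-hand side is at least $(1-\eta)\,c\,b$. The right-hand side is at most $C_5b$ for $t\le t_1$, with $C_5$ independent of $b_0$. For $t\ge t_1$ it is at most
$$
(2m-1)\eta\,b+(m-1)(N-1)\Big(\frac1{1-4\eta}+\frac\eta{(1-4\eta)^2}\Big)b .
$$
We can therefore satisfy \eqref{dag} with a function $c$ that equals $(1+C\eta)(m-1)(N-1)$ for large $\tau$, where $C=C(p)$. Then
$$
\frac1b=\frac1{b_0}+\int c\,d\tau\sim(1+C\eta)(m-1)(N-1)\,\tau .
$$

\smallskip
\emph{Step 4: conclusion.} We have proved \eqref{claim}. Letting $\eps\to0$ and then $\delta\to0$, we obtain
$$
|\partial_ru|^m\ge F_0(t,u)\qquad\text{in }\{0<u<K(t)\},\quad 0<t<\bar t .
$$
By \eqref{width}, each of the at most two $r$-intervals that form $\{0<u(t)<k(t,\xi)\}$ has length at most $(\xi+\eta)\ell$. Together with \eqref{supp}, this gives \eqref{lowb} for $t_1\le t<\bar t$.

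Suppose that $\bar t<T$. Apply Lemma~\ref{bar}(iii) to \eqref{lowb}, at a time $t<\bar t$ close to $\bar t$ and on balls centred at the points of $\Sigma$. For $\xi\in\{\eta,\theta\}$ it gives
$$
u(\bar t,r)\ge k(t,\xi)>k(\bar t,\xi)\qquad\text{if }|r-r_*|\le(1-3\eta-\xi)(T-\bar t\,).
$$
So \eqref{star} holds at $\bar t$, and by continuity slightly beyond $\bar t$. This contradicts the definition of $\bar t$. Hence $\bar t=T$. \qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thD}.} We first check that, for $t$ close to $T$,
\begin{equation}\label{up}
|\nabla u|^m\le\frac{1+\eta}{(m-1)\Lambda(t)}\,u .
\end{equation}
In cases (a) and (b) this is part of alternative (II). In case (c) take
$$
F=B(t)(k+\delta),\qquad B(t):=\frac1{(m-1)(N-1)\log(T/\ell)} .
$$
At a first contact we have $u>0$, so $r\le\ell$ by Lemma~\ref{bar}(ii), and $H\ge(N-1)/\ell$. Then \eqref{c2} gives $B'<-(m-1)(N-1)B^2/\ell$, whereas equality holds by the definition of $B$. Letting $\delta\to0$, we get $|\nabla u|^m\le B(t)u$, which implies \eqref{up}.

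Now put
$$
w(t,r):=\frac{\alpha\,u(t,r)^{1/\alpha}\big((m-1)\Lambda(t)\big)^{1/m}}\ell,\qquad y:=\frac{|r-r_*|}\ell .
$$
For $t$ close to $T$, \eqref{up} and \eqref{supp} give $w\le(1+\eta)(1+\eta-y)_+$. Proposition~\ref{low} gives $w\ge(1-y)_+-C\eta$. Since $\eta$ is arbitrary, $w-(1-y)_+\to0$ uniformly as $t\to T$. Raising to the power $\alpha$ completes the proof. \qed

\section{Comments, extensions, and open problems}\label{s8}

Some condition like \eqref{nd} is necessary in Theorem~\ref{thD}. Suppose that $u_0$ is positive in $B(0,R)$ and that $u_0\le a(R-|x|)_+^{p/(p-2)}$. The function $A(t)(R-t-x\cdot\nu)_+^{p/(p-2)}$ solves the equation when $A'=CA^{p-1}$, for a suitable $C=C(p)$. If $A(0)=a$ is small, $A$ stays bounded on $[0,R]$. Then $T=R$ and $M(t)=O((T-t)^{p/(p-2)})$. This is the analogue of the infinite waiting time of \cite{LV}, seen in a frame that recedes with unit speed.

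We do not know whether alternative (I) ever occurs. By Theorem~\ref{thC} it would require $N\ge2$ and non-radial data whose level sets are not star-shaped. By Proposition~\ref{dini} it would also be unstable, in the sense that the extinction time could not depend on the amplitude in a Lipschitz way.

For non-symmetric data we have proved only the upper bound \eqref{loglog}. We expect equality for non-degenerate data whose support, rescaled by $T-t$, tends to a slab, and we expect the log-log order when it tends to a polytope. A proof would need a lower gradient estimate near the flat faces.

\medskip

{\sl Keywords:} $p$-Laplacian equation, gradient absorption, critical exponent, finite time extinction, log-log law, generic behaviour, one-sided estimates.

\begin{thebibliography}{99}

\bibitem{ATU} D.~Andreucci, A.~F.~Tedeev, and M.~Ughi, \textit{The Cauchy problem for degenerate parabolic equations with source and damping}, Ukrainian Math. Bull. \textbf{1} (2004), 1--23.

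\bibitem{An} S.~Angenent, \textit{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BtL} J.-Ph.~Bartier and Ph.~Lauren\c cot, \textit{Gradient estimates for a degenerate parabolic equation with gradient absorption and applications}, J. Funct. Anal. \textbf{254} (2008), 851--878.

\bibitem{BLSS} S.~Benachour, Ph.~Lauren\c cot, D.~Schmitt, and Ph.~Souplet, \textit{Extinction and non-extinction for viscous Hamilton-Jacobi equations in $\RR^N$}, Asymptot. Anal. \textbf{31} (2002), 229--246.

\bibitem{BRV96} S.~Benachour, B.~Roynette, and P.~Vallois, \textit{Solutions fondamentales de $u_t-\frac12u_{xx}=\pm|u_x|$}, Ast\'erisque \textbf{236} (1996), 41--71.

\bibitem{BRV97} S.~Benachour, B.~Roynette, and P.~Vallois, \textit{Asymptotic estimates of solutions of $u_t-\frac12\Delta u=-|\nabla u|$ in $\RR_+\times\RR^d$, $d\ge2$}, J. Funct. Anal. \textbf{144} (1997), 301--324.

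\bibitem{BC} Ph.~B\'enilan and M.~G.~Crandall, \textit{Regularizing effects of homogeneous evolution equations}, Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{Ca} L.~A.~Caffarelli, \textit{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana \textbf{3} (1987), 139--162.

\bibitem{CCMS} O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze, \textit{Mean curvature flow with generic initial data}, Invent. Math. \textbf{237} (2024), 121--220.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii, and P.-L.~Lions, \textit{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{DB} E.~DiBenedetto, \textit{Degenerate Parabolic Equations}, Springer, New York, 1993.

\bibitem{EV} J.~R.~Esteban and J.~L.~V\'azquez, \textit{R\'egularit\'e des solutions positives de l'\'equation parabolique $p$-laplacienne}, C. R. Acad. Sci. Paris S\'er.~I \textbf{310} (1990), 105--110.

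\bibitem{GGIS} Y.~Giga, S.~Goto, H.~Ishii, and M.-H.~Sato, \textit{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991), 443--470.

\bibitem{HV} M.~A.~Herrero and J.~J.~L.~Vel\'azquez, \textit{On the melting of ice balls}, SIAM J. Math. Anal. \textbf{28} (1997), 1--32.

\bibitem{IL12} R.~G.~Iagar and Ph.~Lauren\c cot, \textit{Positivity, decay, and extinction for a singular diffusion equation with gradient absorption}, J. Funct. Anal. \textbf{262} (2012), 3186--3239.

\bibitem{IL15} R.~G.~Iagar and Ph.~Lauren\c cot, \textit{Large time behavior for a quasilinear diffusion equation with critical gradient absorption}, arXiv:1503.07704.

\bibitem{IL17} R.~G.~Iagar and Ph.~Lauren\c cot, \textit{Self-similar extinction for a diffusive Hamilton-Jacobi equation with critical absorption}, arXiv:1606.01724.

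\bibitem{IL18} R.~G.~Iagar and Ph.~Lauren\c cot, \textit{Extinction for a singular diffusion equation with strong gradient absorption revisited}, Adv. Nonlinear Stud. \textbf{18} (2018), 785--797.

\bibitem{IL24} R.~G.~Iagar and Ph.~Lauren\c cot, \textit{Second order asymptotics and uniqueness for self-similar profiles to a singular diffusion equation with gradient absorption}, arXiv:2406.11518.

\bibitem{ILS} R.~G.~Iagar, Ph.~Lauren\c cot, and C.~Stinner, \textit{Instantaneous shrinking and single point extinction for viscous Hamilton-Jacobi equations with fast diffusion}, Math. Ann. \textbf{368} (2017), 65--109.

\bibitem{ILV} R.~G.~Iagar, Ph.~Lauren\c cot, and J.~L.~V\'azquez, \textit{Asymptotic behaviour of a nonlinear parabolic equation with gradient absorption and critical exponent}, Interfaces Free Bound. \textbf{13} (2011), 271--295.

\bibitem{Ib} I.~A.~Ibragimov, \textit{On the composition of unimodal distributions}, Theory Probab. Appl. \textbf{1} (1956), 255--260.

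\bibitem{KV} S.~Kamin and J.~L.~V\'azquez, \textit{Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation}, Rev. Mat. Iberoamericana \textbf{4} (1988), 339--354.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Uraltseva, \textit{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{LV} Ph.~Lauren\c cot and J.~L.~V\'azquez, \textit{Localized non-diffusive asymptotic patterns for nonlinear parabolic equations with gradient absorption}, J. Dynam. Differential Equations \textbf{19} (2007), 985--1005.

\bibitem{Pe} I.~Petrovskii, \textit{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. \textbf{1} (1935), 383--419.

\bibitem{St} M.~Struwe, \textit{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988), 19--64.

\end{thebibliography}
\end{document}
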